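\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[text={170mm,230mm},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\F}{\mathbf F}
\newcommand{\LL}{\mathfrak L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sd}{\mathsf d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Sharp Noise Growth for Uniform Large Deviations of McKean--Vlasov
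Stochastic Fractional $(\alpha,p)$-Laplacian Equations on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the noise may grow in the uniform large deviation
principles for McKean--Vlasov stochastic fractional $(\alpha,p)$-Laplacian
equations on $\R^d$. Let the drift terms have orders $p-1$ and $q-1$, and let
the squared diffusion coefficient grow like $|\psi|^r$. R.~Wang, Chen and
B.~Wang proved the Freidlin--Wentzell and Dembo--Zeitouni principles in a range
that ends at $r=(\max\{p,q\}+2)/2$. We prove them for all $r\le\max\{p,q\}$,
and then treat noise that is no longer dominated by the drift. For interactions
that are Lipschitz in a truncated Wasserstein distance, global solutions exist
when $r\le\max\{q,p+\alpha p/d\}$. When $r\le\max\{q,p+2\alpha p/d\}$, the
large deviation bounds hold uniformly on bounded subsets of $L^2(\R^d)$ at all
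levels below the cost of exploding the controlled equation. This cost is
positive, and an integral test decides when it is infinite. None of the three
exponents can be increased. The main tools are a weighted interpolation
inequality for the linearized nonlocal operator and a Lyapunov functional built
from the mass above each height.
\end{abstract}

\section{Introduction}

\subsection{Background of uniform large deviation principles}
A large deviation principle (LDP) gives the exponential rate at which a system
with small noise departs from its deterministic limit. Exit problems and the
study of invariant measures require these estimates to be uniform in the
initial state. Two formulations are in common use, those of Freidlin and
Wentzell \cite{FW} and of Dembo and Zeitouni \cite{DZ}. Salins \cite{S19}
compared them, and adapted the weak convergence method of Budhiraja and Dupuis
\cite{BD} to sets of initial data that are not compact.

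\subsection{The equation}
Fix $d\ge1$, $\alpha\in(0,1)$, $p,q>2$ and $T>0$. We study
\begin{equation}\label{eq}
d\psi+\LL\psi\,dt=\sum_{i=1}^2H_i(t,x,\psi,\mathcal L_{\psi(t)})\,dt
+\sqrt\eps\sum_{k\ge1}\sigma_k(t,x,\psi,\mathcal L_{\psi(t)})\,dW_k,
\qquad \psi(0)=\psi_0\in L^2(\R^d).
\end{equation}
Here $\mathcal L_{\psi(t)}$ is the law of $\psi(t)$, the $W_k$ are independent
Brownian motions on a filtered probability space satisfying the usual
conditions, and
\[
\LL v(x)=\mathrm{P.V.}\int_{\R^d}|v(x)-v(y)|^{p-2}(v(x)-v(y))\,\mathcal K(x,y)\,dy ,
\]
where $\mathcal K$ is measurable, symmetric and comparable to
$|x-y|^{-d-\alpha p}$. The terms $H_1,H_2$ are dissipative of orders $p-1$ and
$q-1$, and $\sum_k\sigma_k^2$ grows like $|\psi|^r$.

\subsection{Earlier results}
\underline{Case 1:} linear fractional diffusion. B.~Wang \cite{W24} proved
uniform LDPs on $\R^d$ with superlinear noise, and Chen and Wang \cite{CW}
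treated coefficients depending on the law. Wang and Yang \cite{WY} obtained
uniformity over all initial data for Lipschitz noise.

\underline{Case 2:} abstract equations. LDPs are known for coercive, locally
monotone equations \cite{HHL,PSZZ,WZZ}. Theewis \cite{Th} and Theewis and
Veraar \cite{TV} removed coercivity. They assume that the controlled equation is
globally solvable, and their settings require a nondegenerate leading part.

\underline{Case 3:} equation \eqref{eq}. The closest work is that of R.~Wang,
Chen and B.~Wang \cite{WCW}. Their noise has two growth exponents $p^*,q^*$, so
that $r=\max\{p^*,q^*\}$. They prove well-posedness for $p^*<p$ and $q^*<q$,
and both uniform LDPs for $p^*\le(p+2)/2$ and $q^*\le(q+2)/2$. They leave the
larger exponents open.

\subsection{Main results}
Let $\HH=L^2(\R^d)$ with norm $\|\cdot\|$, $\V_1=W^{\alpha,p}(\R^d)$,
$\V_2=L^q(\R^d)$, and
\[
\X=C([0,T];\HH)\cap L^p(0,T;\V_1)\cap L^q(0,T;\V_2),\qquad
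\|\varphi\|_*=\sup_{t\le T}\|\varphi(t)\|\le\|\varphi\|_\X .
\]
Three exponents govern the problem. With $\nu=\alpha p/d$, they are
\[
r_0=\max\{p,q\},\qquad r_1=\max\{q,p+\nu\},\qquad r_2=\max\{q,p+2\nu\}.
\]
Conditions {\bf A} and {\bf B}$(r)$ are stated in Section~\ref{s:cond}. They
measure dependence on the law in the quadratic Wasserstein distance with cost
truncated at $\kappa\in(0,\infty]$. The hypotheses of \cite{WCW} imply them
with $\kappa=\infty$.

A \emph{solution below level $M$} satisfies \eqref{eq} at least until its norm
reaches $M$, and may be continued in any way afterwards
(Definition~\ref{def}). A global solution is a solution below every level.

\begin{theorem}[Existence]\label{T1}
Assume {\bf A} and {\bf B}$(r)$, and let $\psi_0\in\HH$. The numbers
$\eps_\infty,\eps_M\in(0,1]$ below do not depend on $\psi_0$.
\begin{itemize}
\item[(i)] If $r\le r_0$, then \eqref{eq} has a unique global solution for
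$\eps\le\eps_\infty$. If $r<r_0$, then $\eps_\infty=1$.
\item[(ii)] If $r\le p+\nu$ and $\kappa<\infty$, then \eqref{eq} has a global
solution for every $\eps\le1$.
\item[(iii)] If $r\le r_2$, $\kappa<\infty$ and $1\le M<\infty$, then
\eqref{eq} has a solution below level $M$ for $\eps\le\eps_M$. If $r<r_2$, then
$\eps_M=1$.
\end{itemize}
\end{theorem}

Write $\A$ for the whole drift of \eqref{eq} and $\Sigma$ for its diffusion
operator. Let $\psi^0$ solve \eqref{eq} with $\eps=0$. The controlled equation
is
\begin{equation}\label{skel}
\varphi'=\A(t,\varphi,\delta_{\psi^0(t)})+\Sigma(t,\varphi,\delta_{\psi^0(t)})u,
\qquad\varphi(0)=\psi_0,\qquad u\in L^2(0,T;\ell^2).
\end{equation}
The cost of $u$ is $\mathcal C(u)=\frac12\int_0^T|u|^2dt$. For $\varphi\in\X$,
set
\[
\cI_{\psi_0}(\varphi)=\inf\{\mathcal C(u):\varphi\text{ solves \eqref{skel}}\},
\qquad I^s_{\psi_0}=\{\cI_{\psi_0}\le s\}.
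\]
Given a bounded set $\cB\subset\HH$, let $s(M)$ be the infimum of
$\mathcal C(u)$ over the controls for which the solution of \eqref{skel}, for
some $\psi_0\in\cB$, reaches norm $M$ by time $T$. The \emph{explosion cost} of
$\cB$ is $s_*=\lim_{M\to\infty}s(M)$.

In the next two theorems we assume {\bf A}, {\bf B}$(r)$ and one of the
following.
\begin{itemize}
\item[(H1)] $r\le r_0$, and $\psi^\eps$ is the global solution.
\item[(H2)] $r\le r_2$, $\kappa<\infty$, and $\psi^\eps$ is any solution below
a level $M_\eps\le\infty$, where $M_\eps\to\infty$ does not depend on $\psi_0$.
\end{itemize}

\begin{theorem}[Freidlin--Wentzell uniform LDP]\label{T2}
Let $\cB\subset\HH$ be bounded and $\delta>0$.
\begin{itemize}
\item[(i)] We have $s_*>0$. For $s_0<s_*$, the sets $I^{s_0}_{\psi_0}$,
$\psi_0\in\cB$, are compact in $\X$, and
\begin{align}
\liminf_{\eps\to0}\inf_{\psi_0\in\cB}\inf_{\varphi\in I^{s_0}_{\psi_0}}
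\big(\eps\ln\PP\{\|\psi^\eps-\varphi\|_\X<\delta\}+\cI_{\psi_0}(\varphi)\big)&\ge0,
\label{lb}\\
\limsup_{\eps\to0}\sup_{\psi_0\in\cB}\sup_{0\le s\le s_0}
\big(\eps\ln\PP\{\dist_\X(\psi^\eps,I^s_{\psi_0})\ge\delta\}+s\big)&\le0 .
\label{ub}
\end{align}
\item[(ii)] For all finite $s_0$ and $M$, \eqref{lb} holds if $\varphi$ is
restricted to $\|\varphi\|_*\le M$, and \eqref{ub} holds if the event is
intersected with $\{\|\psi^\eps\|_*\le M\}$. Moreover,
\begin{equation}\label{escape}
\lim_{M\to\infty}\limsup_{\eps\to0}\ \eps\ln\sup_{\psi_0\in\cB}
\PP\{\|\psi^\eps\|_*\ge M\}=-s_* ,
\end{equation}
and the same is true with $\liminf$ in place of $\limsup$.
\item[(iii)] We have $s_*=\infty$ if $r\le r_0$. We also have $s_*=\infty$ if
$r<r_2$ and, for a nondecreasing $G\ge1$ and some $b\in L^1((0,T)\times\R^d)$,
\begin{equation}\label{osg}
|\sigma(t,x,s,\delta_0)|_{\ell^2}^2\le b(t,x)+Cs^2+|s|^{r_0}G(|s|),\qquad
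\int_1^\infty\frac{ds}{sG(s)}=\infty .
\end{equation}
In these cases the full uniform LDP holds, with good rate functions.
\end{itemize}
\end{theorem}

\begin{theorem}[Dembo--Zeitouni uniform LDP]\label{T3}
Let $\cB\subset\HH$ be compact. For open $O\subset\X$ and closed $F\subset\X$,
\begin{align*}
\liminf_{\eps\to0}\inf_{\psi_0\in\cB}\eps\ln\PP\{\psi^\eps\in O\}
&\ge-\sup_{\psi_0\in\cB}\inf_O\cI_{\psi_0},\\
\limsup_{\eps\to0}\sup_{\psi_0\in\cB}\eps\ln\PP\{\psi^\eps\in F\}
&\le-\min\Big\{s_*,\ \inf_{\psi_0\in\cB}\inf_F\cI_{\psi_0}\Big\}.
\end{align*}
\end{theorem}

Under (H1) these theorems contain Theorems 1.2 and 1.3 of \cite{WCW} and settle
the range left open there, together with its endpoints. Under (H2) the noise may
be stronger than both reaction terms.

The three exponents are optimal already for the \emph{model equation}, in which
$\mathcal K=|x-y|^{-d-\alpha p}$, $H_1=-|s|^{p-2}s$, $H_2=-|s|^{q-2}s$, and
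nothing depends on the law. Below, $g$ is locally Lipschitz and nondecreasing,
vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$.

\begin{theorem}[Sharpness]\label{T4}
Consider the model equation.
\begin{itemize}
\item[(i)] Let the noise be $g(\psi)dW_1$, with
$\limsup_{s\to\infty}g(s)^2s^{-r_2}=\infty$. For each $R>0$ there is $\delta>0$
such that, for every $\eps>0$ and any solutions below level $R+1$,
\[
\inf_{\|\psi_0\|\le R}\PP\{\|\psi^\eps-\psi^0\|_\X<\delta\}=0 .
\]
Thus \eqref{lb} fails even for $s_0=0$.
\item[(ii)] Let the noise be $g(\psi)dW_1$, where $g$ satisfies {\bf B}$(r_2)$
and $\int_1^\infty s^{r_0-1}g(s)^{-2}ds<\infty$. Then some
$\psi_0\in C_c^\infty$ has finite explosion cost, and for this datum $\psi^\eps$
satisfies no LDP in $\X$ with a good rate function.
\item[(iii)] For each $r>r_0$ there are a noise satisfying {\bf B}$(r)$, a datum
$\psi_0\in C_c^\infty$ and $t_\infty\le T$ with the following property. For
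every $\eps\in(0,1]$, the solution exists and is unique on $[0,t_\infty)$, and
$\sup_{t<t_\infty}\E\|\psi(t)\|^2=\infty$. If $r>r_1$, they can be chosen so
that also $\sup_{t<t_\infty}\|\psi(t)\|=\infty$ with positive probability.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $g(s)^2=s_+^r\ln^\lambda(e+s_+)$ with $r\ge2$ and $\lambda\ge0$. The model
equation with noise $g(\psi)dW_1$ satisfies the Freidlin--Wentzell uniform LDP
with good rate functions on all bounded sets if and only if
\[
r<r_0,\qquad\text{or}\quad r=r_0\text{ and }\lambda=0,\qquad\text{or}\quad
r=r_0<p+2\nu\text{ and }\lambda\le1 .
\]
\end{corollary}

Part (iii) of Theorem~\ref{T4} explains the form of (H2). Beyond $r_0$ second
moments may blow up, which is why we truncate the Wasserstein distance. Beyond
$r_1$ global solutions may not exist. For $r>r_0$ we do not prove uniqueness for
\eqref{eq}, except when the coefficients do not depend on the law; the LDP holds
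for every solution. We also do not describe what happens after the controlled
equation explodes.

\subsection{Difficulties and methods}
\begin{itemize}
\item \emph{Degeneracy of $\LL$.} For $r>r_0$ the difference of two noise terms
must be absorbed by the linearization of $\LL$, whose weight
$|v(x)-v(y)|^{p-2}$ can vanish. Lemma~\ref{key} shows that nonlocality
compensates for this. Its proof develops an idea of Savin and Valdinoci
\cite{SV} and of Constantin and Vicol \cite{CV}: a point where $|v|$ is large
interacts with many nearby points where it is small.

\item \emph{Loss of coercivity.} For the heat equation, explosion is excluded by
means of the $L^1$ martingale in \cite{Mu,S23,SZ}; the exponent in \cite{SZ}
corresponds formally to our $p+\nu$. Those proofs use the heat kernel. We use
instead a functional that is exponential in the mass above each height
(Lemma~\ref{nonexp}). Our example of explosion adapts the branching idea of
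Mueller and Sowers \cite{MS}.

\item \emph{Explosion of the controlled equation.} We prove a full LDP for an
equation with a cut-off, and then remove the cut-off, in the spirit of
Azencott's theory of explosive diffusions \cite{Az}. Freezing the law is
standard \cite{HHL,CW}. As in \cite{WZZ}, continuity in the control is obtained
without a compact embedding.
\end{itemize}

\subsection{Outline of the paper}
Section 2 proves Theorem~\ref{T1}. Section 3 recalls the weak convergence
criterion, and Section 4 proves Theorems~\ref{T2} and~\ref{T3}. Section 5 proves
Theorem~\ref{T4} and Corollary~\ref{cor}.

\section{Existence of solutions of \eqref{eq}}

\subsection{Conditions on the drift and diffusion terms}\label{s:cond}
For probability measures on $\HH$, with finite second moments if
$\kappa=\infty$, put
\[
\sd(\mu,\mu')^2=\inf\big\{\E[\|Y-Y'\|^2\wedge\kappa^2]:Y\sim\mu,\ Y'\sim\mu'\big\},
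\qquad|\mu|=\sd(\mu,\delta_0).
\]
This defines a complete metric space $\mathcal P_\kappa$. Let $p_1=p$, $p_2=q$,
with conjugate exponents $p_i'$. Fix $\beta,L>0$ and nonnegative functions
$a\in L^1(0,T)$, $b\in L^1((0,T)\times\R^d)$ and
$h_i\in L^{p_i'}((0,T)\times\R^d)$. All coefficients are measurable, and we
often omit $t$ and $x$.

\medskip
Condition {\bf A}. For $i=1,2$, the function $H_i$ is continuous in $s$, and
\begin{align*}
(H_i(s,\mu)-H_i(s',\mu'))(s-s')&\le-\beta(|s|^{p_i-2}s-|s'|^{p_i-2}s')(s-s')
+a|s-s'|^2+b\,\sd(\mu,\mu')^2,\\
|H_i(s,\mu)|&\le L|s|^{p_i-1}+h_i(1+|\mu|).
\end{align*}

Condition {\bf B}$(r)$, $r\ge2$. The $\ell^2$-valued function
$\sigma=(\sigma_k)$ satisfies $|\sigma(0,\delta_0)|^2\le b$ and
\[
|\sigma(s,\mu)-\sigma(s',\mu')|^2\le L\big(1+(|s|\vee|s'|)^{r-2}\big)|s-s'|^2
+b\,\sd(\mu,\mu')^2 .
\]

Set $\fb=b+h_1^{p_1'}+h_2^{p_2'}$ and $\fa(t)=1+a(t)+\int\fb(t,x)dx$, so that
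$\fa\in L^1(0,T)$. Taking $s'=0$ and using Young's inequality, we get
\begin{equation}\label{pt}
sH_i(s,\mu)\le-\tfrac\beta2|s|^{p_i}+as^2+C\fb(1+|\mu|^2),\qquad
|\sigma(s,\mu)|^2\le C\big(s^2+|s|^r+\fb(1+|\mu|^2)\big).
\end{equation}

Let $\V=\HH\cap\V_1\cap\V_2$. The operator $\LL$ is understood in the weak form
\[
\langle\LL v,e\rangle=\frac12\iint|v(x)-v(y)|^{p-2}(v(x)-v(y))(e(x)-e(y))\,
\mathcal K(x,y)\,dx\,dy .
\]
Put $\A_1=-\LL+H_1$, $\A_2=H_2$ and $\A=\A_1+\A_2$. Put
$\Sigma(t,v,\mu)u=\sum_k\sigma_k(t,\cdot,v,\mu)u_k$. Its Hilbert--Schmidt norm is
given by $\|\Sigma\|^2=\int|\sigma|^2dx$.

\begin{definition}\label{def}
Let $0<M\le\infty$. A progressively measurable $\HH$-valued process $\psi$, with
laws $\mu_t$ satisfying $\sup_t|\mu_t|<\infty$, is a solution below level $M$ if
there is a stopping time $\tau\le T$ such that, almost surely,
\begin{itemize}
\item $\|\psi(\tau)\|\ge M$ when $\tau<T$;
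\item $\psi\in C([0,\tau];\HH)\cap L^p(0,\tau;\V_1)\cap L^q(0,\tau;\V_2)$ and
$\int_0^\tau\|\Sigma(\psi,\mu)\|^2dt<\infty$;
\item the integral form of \eqref{eq} holds in $\V^*$ on $[0,\tau]$.
\end{itemize}
For $M=\infty$ it is a global solution. A path outside $\X$ is regarded as being
at infinite distance from $\X$.
\end{definition}

\subsection{A weighted nonlocal interpolation inequality}
Write $\bar r=p+2\nu$ and
\[
\mathcal N(v,w)=\iint\frac{|v(x)-v(y)|^{p-2}|w(x)-w(y)|^2}{|x-y|^{d+\alpha p}}dx\,dy,
\qquad[v]^p=\mathcal N(v,v),\qquad D(v)=\|v\|_{\V_1}^p+\|v\|_q^q .
\]

\begin{lemma}\label{key}
If $v,w\in\V$ and $\|v\|\le M$, then
\begin{align}
\|v\|_{\bar r}^{\bar r}&\le CM^{2\nu}[v]^p,\label{GN}\\
\int|v|^{\bar r-2}w^2dx&\le CM^{2\nu}\mathcal N(v,w)
+M^{-2}\|v\|_{\bar r}^{\bar r}\|w\|^2.\label{WGN}
\end{align}
\end{lemma}

\begin{proof}
Let $v(x)\neq0$ and $m_x=4M^2/v(x)^2$. The set $\{|v|>|v(x)|/2\}$ has measure at
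most $m_x$. Hence the ball of measure $2m_x$ centered at $x$ contains a set
$S_x$ of measure $m_x$ on which $|v|\le|v(x)|/2$. For $y\in S_x$,
\[
|v(x)|\le2|v(x)-v(y)|,\qquad m_x^{-1}\le Cm_x^\nu|x-y|^{-d-\alpha p}.
\]
Average $|v(x)|^p\le2^p|v(x)-v(y)|^p$ over $S_x$, multiply by $|v(x)|^{2\nu}$
and integrate in $x$. This gives \eqref{GN}. Next, averaging
$w(x)^2\le2|w(x)-w(y)|^2+2w(y)^2$ over $S_x$ gives
\[
|v(x)|^{p-2}w(x)^2\le Cm_x^\nu\int
\frac{|v(x)-v(y)|^{p-2}|w(x)-w(y)|^2}{|x-y|^{d+\alpha p}}dy
+\frac{|v(x)|^p}{2M^2}\|w\|^2 .
\]
Multiplying by $|v(x)|^{2\nu}$ and integrating proves \eqref{WGN}.
\end{proof}

Inequality \eqref{GN} is the usual Gagliardo--Nirenberg inequality. The analogue
of \eqref{WGN} for the local $p$-Laplacian is false: take $\|v\|<M$, and $w$
supported where $v$ is a nonzero constant equal to its maximum.

\subsection{Variational settings}
For $v,v'\in\V$ we always write $w=v-v'$ and
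\[
\mathcal E(v,v')=D(w)+\mathcal N(v',w)+\int(|v'|^{p-2}+|v'|^{q-2})w^2dx .
\]
For $k>2$ one has
$(|s|^{k-2}s-|s'|^{k-2}s')(s-s')\ge c(|s-s'|^k+|s'|^{k-2}|s-s'|^2)$. Together
with Condition {\bf A}, \eqref{pt} and H\"older's inequality, this gives
$c_0>0$ such that
\begin{align}
2\langle\A(v,\mu)-\A(v',\mu'),w\rangle&\le-3c_0\mathcal E(v,v')
+C\fa\big(\|w\|^2+\sd(\mu,\mu')^2\big),\label{mon}\\
2\langle\A(v,\mu),v\rangle&\le-3c_0D(v)+C\fa(1+\|v\|^2+|\mu|^2),\label{coe}\\
\|\A_i(v,\mu)\|_{\V_i^*}^{p_i'}&\le CD(v)+C\fa(1+|\mu|^2).\label{gro}
\end{align}
By dominated convergence, $v\mapsto\langle\A(v,\mu),e\rangle$ is continuous on
$\V$.

Call $M$ \emph{admissible} if $1\le M<\infty$ and $r\le r_2$, or if $M=\infty$
and $r\le r_0$. Let $\theta(s)=(2-s)_+\wedge1$, and define the cut-off
coefficient
\[
\B(v,\mu)=\theta(\|v\|/M)\,\Sigma(v,\mu).
\]
Thus $\B=\Sigma$ when $\|v\|\le M$. Constants may depend on $M$ unless we say
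otherwise.

\begin{lemma}\label{noise}
For admissible $M$ there are $\Lambda$ and $C$ such that
\begin{align}
\|\B(v,\mu)-\B(v',\mu')\|^2&\le\Lambda\mathcal E(v,v')
+C\big(\fa+1_{M<\infty}(D(v')+\fa|\mu'|^2)\big)\|w\|^2+C\fa\,\sd(\mu,\mu')^2,
\label{N1}\\
\|\B(v,\mu)\|^2&\le\Lambda D(v)+C\fa(1+\|v\|^2+|\mu|^2).\label{N2}
\end{align}
We may take $\Lambda$ arbitrarily small if $r<r_0$, or if $r<r_2$ and
$M<\infty$.
\end{lemma}

\begin{proof}
Let $M<\infty$. We have
\[
(|v|\vee|v'|)^{r-2}\le C_\eta+\eta\sum_{k\in\{q,\bar r\}}(|v'|^{k-2}+|w|^{k-2})
\]
for some $\eta$, and for every $\eta>0$ if $r<r_2$. Suppose first that
$\|v\|,\|v'\|\le4M$. Apply \eqref{GN} to $w$ and $v'$, and \eqref{WGN} to the
pair $(v',w)$. With $C_M$ independent of $\eta$, we obtain
\begin{equation}\label{S1}
\|\Sigma(v,\mu)-\Sigma(v',\mu')\|^2\le C_M\eta\,\mathcal E(v,v')
+C(1+D(v'))\|w\|^2+\fa\,\sd(\mu,\mu')^2 .
\end{equation}
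Taking $v'=0$ and $\mu'=\delta_0$ gives
\begin{equation}\label{S2}
\|\Sigma(v,\mu)\|^2\le2C_M\eta D(v)+C\fa(1+|\mu|^2)\qquad\text{for }\|v\|\le4M,
\end{equation}
and hence \eqref{N2}. Since
$\|\B(v,\mu)-\B(v',\mu')\|\le\|\Sigma(v,\mu)-\Sigma(v',\mu')\|
+\|w\|\|\Sigma(v',\mu')\|$, we also get \eqref{N1} in this case.

If one of the two norms exceeds $4M$, the left side of \eqref{N1} vanishes
unless the other is at most $2M$. Then $\|w\|\ge1$. If the small vector is $v'$,
\eqref{N1} follows from \eqref{S2}. If it is $v$, use \eqref{S2} together with
$D(v)\le C(D(w)+D(v'))$ and $|\mu|\le|\mu'|+\sd(\mu,\mu')$.

If $M=\infty$, use the first inequality of the proof with $k\in\{p,q\}$. Then
\eqref{S1} holds for all $v,v'$ without the term $D(v')$, and both claims
follow.
\end{proof}

Set $\eps_M=\min\{1,c_0/\Lambda\}$, choosing $\Lambda\le c_0$ when this is
possible. For $u\in\ell^2$ let $\F=\A+\B u$. Use
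$2\langle Zu,w\rangle\le\eps_M\|Z\|^2+\eps_M^{-1}|u|^2\|w\|^2$ together with
\eqref{mon}, \eqref{coe} and Lemma~\ref{noise}. For $0\le\eps\le\eps_M$ we get
\begin{align}
&2\langle\F(v,\mu),v\rangle+\eps\|\B(v,\mu)\|^2
\le-c_0D(v)+C(\fa+|u|^2)\|v\|^2+C\fa(1+|\mu|^2),\label{Fc}\\
&2\langle\F(v,\mu)-\F(v',\mu'),w\rangle+\eps\|\B(v,\mu)-\B(v',\mu')\|^2
\le-c_0D(w)+\varrho(v',\mu')\|w\|^2+C\fa\,\sd(\mu,\mu')^2,\label{Fm}
\end{align}
where
\[
\varrho(v',\mu')=C(\fa+|u|^2)+C1_{M<\infty}\big(D(v')+\fa|\mu'|^2\big).
\]

We use It\^o's formula in the following form. Suppose that
$dv=f\,dt+Z\,dW$ in $\V^*$, where almost surely
$v\in L^\infty\HH\cap L^p\V_1\cap L^q\V_2$,
$f\in L^1\HH+L^{p'}\V_1^*+L^{q'}\V_2^*$ and $\int_0^T\|Z\|^2dt<\infty$. Then $v$
has a version that is continuous in $\HH$, and It\^o's formula holds for
$\|v\|^2$ \cite{GS}. Moreover, let $\Phi\in C^2(\R)$ have $\Phi(0)=\Phi'(0)=0$
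and bounded $\Phi''$, and let $\rho$ be bounded and Lipschitz. Then
\begin{equation}\label{ito}
d\int\rho\Phi(v)dx=\Big(\langle f,\rho\Phi'(v)\rangle
+\frac12\int\rho\Phi''(v)|Z|_{\ell^2}^2dx\Big)dt+\langle\rho\Phi'(v),Z\,dW\rangle .
\end{equation}
To see this, mollify in $x$, apply the scalar formula and integrate. One can
pass to the limit because $v\mapsto\rho\Phi'(v)$ is continuous and of linear
growth on each of $\HH$, $\V_1$ and $\V_2$.

\subsection{Equations with a frozen law and a cut-off}
Let $\mathfrak A_N$ be the set of progressively measurable controls with
$\int_0^T|u|^2dt\le N^2$ almost surely. A \emph{flow} is a bounded measurable
map $\mu:[0,T]\to\mathcal P_\kappa$. For admissible $M$, a flow $\mu$,
$u\in\mathfrak A_N$ and $0\le\eps\le\eps_M$, consider
\begin{equation}\label{fro}
d\psi=\A(\psi,\mu_t)dt+\B(\psi,\mu_t)(u\,dt+\sqrt\eps\,dW),\qquad\psi(0)=\psi_0 .
\end{equation}
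Fix a basis $(e_j)\subset C_c^\infty$, orthonormal in $\HH$, whose span is dense
in $\V$. Let $\Pi_n$ be the projection onto $e_1,\dots,e_n$.

\begin{lemma}\label{stab}
Let $\psi$ and $\psi'$ solve \eqref{fro} up to a stopping time $\tau\le t$, with
the same control, flows $\mu,\mu'$, and intensities $\eps$ and
$\eps'\in\{0,\eps\}$. Put $w=\psi-\psi'$ and
$\Gamma=\int_0^\cdot\varrho(\psi',\mu')ds$. Then
\[
\E\Big[e^{-\Gamma(\tau)}\|w(\tau)\|^2+c_0\int_0^\tau e^{-\Gamma}D(w)ds\Big]
\le\|w(0)\|^2+C\int_0^t\fa\,\sd(\mu,\mu')^2ds
+(\eps-\eps')\E\int_0^\tau\|\B(\psi,\mu)\|^2ds .
\]
In particular, solutions are unique up to any stopping time. For solutions on
$[0,T]$, if the right side with $\tau=t=T$ tends to zero while $\Gamma(T)$ stays
bounded in probability, then $\|w\|_\X\to0$ in probability.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $e^{-\Gamma}\|w\|^2$, use \eqref{Fm}, localize and
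apply Fatou's lemma. When $\eps'=0$, use \eqref{Fm} with $\eps=0$. For the last
assertion, stop when the process in brackets first reaches a given small value,
and use Markov's inequality.
\end{proof}

\begin{lemma}\label{exi}
Equation \eqref{fro} has a unique solution in $\X$. With $C=C(M,N)$, it
satisfies, for $t\le T$,
\begin{equation}\label{en}
\E\Big[\sup_{s\le t}\|\psi(s)\|^2+\int_0^t\big(D(\psi)+\|\B(\psi,\mu)\|^2\big)ds\Big]
\le C\Big(1+\|\psi_0\|^2+\int_0^t\fa|\mu_s|^2ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
We follow the monotonicity argument of Liu and R\"ockner \cite[Chapter 5]{LR},
and omit $\mu$ from the notation. The Galerkin system on $\Pi_n\HH$, driven by
$n$ Brownian motions, has continuous coefficients. It is coercive by \eqref{Fc}
and locally monotone by \eqref{Fm}. It therefore has a global solution $\psi^n$
\cite[Theorem 3.1.1]{LR}.

It\^o's formula with the weight $\exp(-C\int(\fa+|u|^2))$, together with
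\eqref{Fc} and \eqref{N2}, bounds the integral in \eqref{en} for $\psi^n$. The
Burkholder--Davis--Gundy inequality then bounds the supremum. By \eqref{gro},
along a subsequence, $\psi^n$, $\A_i(\psi^n)$ and $\B(\psi^n)$ converge weakly
on $\Omega\times(0,T)$ in the corresponding Lebesgue spaces. Call the limits
$\psi$, $Y_i$ and $Z$, and put $Y=Y_1+Y_2+Zu$. Then
$d\psi=Y\,dt+\sqrt\eps Z\,dW$, and $\psi$ has a continuous version. Since
$\E\|\psi^n\|_*^2$ is bounded, $\psi^n\to\psi$ also when tested against
$L^2(\Omega;L^1\HH)$.

Let $v$ be progressively measurable with $\E[\|v\|_*^2+\int D(v)]<\infty$, and
put $\varrho=\varrho(v)$ and $\Gamma=\int_0^\cdot\varrho$. By It\^o's formula and
\eqref{Fm},
\begin{align*}
\E\,e^{-\Gamma(t)}\|\psi^n(t)\|^2\le\|\psi_0\|^2+\E\int_0^te^{-\Gamma}\Big(
&2\langle\F(\psi^n)-\F(v),v\rangle+2\langle\F(v),\psi^n\rangle
-2\varrho\langle\psi^n,v\rangle+\varrho\|v\|^2\\
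&+2\eps\langle\B(\psi^n),\B(v)\rangle-\eps\|\B(v)\|^2\Big)ds .
\end{align*}
The right side passes to the limit, because $\int\varrho e^{-\Gamma}\le1$.
Integrate in $t$, use weak lower semicontinuity on the left, and subtract It\^o's
formula for $e^{-\Gamma}\|\psi\|^2$. This gives
\[
\E\int_0^T(T-t)e^{-\Gamma}\big(2\langle Y-\F(v),\psi-v\rangle
+\eps\|Z-\B(v)\|^2-\varrho\|\psi-v\|^2\big)dt\le0 .
\]
The choice $v=\psi$ shows that $\sqrt\eps Z=\sqrt\eps\B(\psi)$. Now take
$v=\psi-\lambda\zeta e$, with $e\in\V$ and $\zeta$ a bounded progressively
measurable scalar process. Divide by $\lambda$ and let $\lambda\downarrow0$.
Dominated convergence gives $Y=\F(\psi)$. Thus $\psi$ solves \eqref{fro}, and
\eqref{en} follows as for $\psi^n$.
\end{proof}

\subsection{Estimates that are uniform in the cut-off}
In this subsection $\kappa<\infty$, $M<\infty$, $\eps\le\eps_M$, and
$\psi=\psi^{M,\mu}$ solves \eqref{fro} with $u=0$. No constant depends on $M$ or
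$\mu$. The letter $N$ denotes a continuous local martingale.

Choose an even $\Phi_0\in C^2$ with $\Phi_0(0)=0$ and $0\le\Phi_0''\le1$, where
$\Phi_0''$ equals one near zero and has compact support. Then $\Phi_0(s)$ is
comparable to $s^2\wedge|s|$.

\begin{lemma}\label{mass}
For Lipschitz $\rho$ with $0\le\rho\le1$,
\[
d\int\rho\Phi_0(\psi)dx\le C\Big(\fa\int\rho\Phi_0(\psi)dx+\int\rho\fb\,dx
+\operatorname{Lip}(\rho)^\alpha D(\psi)\Big)dt+dN .
\]
\end{lemma}

\begin{proof}
Use \eqref{ito}. Since $0\le\Phi_0'(s)/s\le1$ and $\Phi_0''$ has compact
support, \eqref{pt} gives
$H_i\Phi_0'+\Phi_0''|\sigma|^2\le C(\fa\Phi_0+\fb)$. Since $\Phi_0'$ is
nondecreasing and $|\Phi_0'(s)|\le|s|$,
\[
-\langle\LL\psi,\rho\Phi_0'(\psi)\rangle\le C\iint
\frac{|\psi(x)-\psi(y)|^{p-1}|\rho(x)-\rho(y)||\psi(y)|}{|x-y|^{d+\alpha p}}dx\,dy
\le C\operatorname{Lip}(\rho)^\alpha[\psi]^{p-1}\|\psi\|_p .
\]
The last step uses H\"older's inequality and
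$|\rho(x)-\rho(y)|\le1\wedge\operatorname{Lip}(\rho)|x-y|$.
\end{proof}

\begin{lemma}\label{nonexp}
If $r\le p+\nu$, then
$\lim_{\lambda\to\infty}\sup_{M,\mu}\PP\{\|\psi^{M,\mu}\|_*>\lambda\}=0$.
\end{lemma}

\begin{proof}
We may assume that $r=p+\nu$. By Lemma~\ref{mass} with $\rho=1$, the quantity
$\sup_t\int\Phi_0(\psi)$ is bounded in probability. It therefore suffices to
work up to the time at which $\int\Phi_0(\psi)$ reaches a fixed number $R$. A
large parameter $\gamma$ will be chosen at the end. Constants $C_*$ may depend
on $R$ and $\gamma$, whereas $c$ and $C$ do not. In particular,
\[
\int_{|\psi|>1}|\psi|\,dx+\int_{|\psi|\le4}\psi^2dx\le C_* .
\]

\underline{\emph{Step 1}}: \emph{the mass above height $\lambda$.}
Let $\Phi_1\in C^2$ be even and convex, with $\Phi_1=0$ on $[-1,1]$ and
$\Phi_1'=1$ on $[2,\infty)$. For $\lambda\ge1$ put
\[
\Phi_\lambda(s)=\lambda\Phi_1(s/\lambda),\qquad
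m(\lambda)=\int\Phi_\lambda(\psi)dx,\qquad\pi(\lambda)=-\partial_\lambda m(\lambda).
\]
For $s\ge0$ we have $s\Phi_1'(s)-\Phi_1(s)=\int_0^sz\Phi_1''(z)dz\ge\Phi_1'(s)$.
Hence
\begin{equation}\label{pi}
\pi(\lambda)\ge\int|\Phi_\lambda'(\psi)|dx\ge|\{|\psi|\ge2\lambda\}| .
\end{equation}
By \eqref{ito}, $dm(\lambda)=(k_\lambda-f_\lambda)dt+n_\lambda\cdot dW$, where
\[
f_\lambda=\langle\LL\psi,\Phi_\lambda'(\psi)\rangle\ge0,\qquad
n_\lambda=\sqrt\eps\,\theta(\|\psi\|/M)\int\Phi_\lambda'(\psi)\sigma\,dx .
\]
The term $k_\lambda$ collects the reaction terms and the It\^o correction. By
\eqref{pt},
\begin{equation}\label{kl}
k_\lambda\le C\int_{|\psi|>\lambda}\Big(\fa|\psi|+\frac{\fb}{|\psi|}\Big)dx
+C\int_{\lambda<|\psi|<2\lambda}|\psi|^{r-1}dx .
\end{equation}
Thus $k_1\le C_*\fa$, and $m(1)\ge0$ forces $\int_0^tn_1\cdot dW\ge-C_*$. Write
this martingale as a time-changed Brownian motion. Its quadratic variation is
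then at most the time at which that Brownian motion passes $-C_*$. Hence
$\int|n_1|^2dt$ is bounded in probability.

\underline{\emph{Step 2}}: \emph{the Lyapunov functional.}
Let $\omega(\lambda)=e^{\gamma m(\lambda\vee1)}$. This function is nonincreasing,
and $1\le\omega\le C_*$. Define
\[
\mathcal F=\frac1\gamma\int_1^\infty(\omega(\lambda)-1)d\lambda,\qquad
U(h)=\int_0^{h/4}s^\nu\omega(s)ds,\qquad
\mathcal D=\int_{|\psi|>1}|\psi|^{p-1}U(|\psi|)dx .
\]
We have $\int_1^\infty\Phi_\lambda(s)d\lambda\le s^2$, and this integral is at
least $s^2/16$ for $|s|\ge4$. So $1+\mathcal F$ and $1+\|\psi\|^2$ are
comparable, with constant $C_*$. Since $\omega$ is nonincreasing,
\begin{equation}\label{U}
U(h)\ge ch^{1+\nu}\omega(h/4)\ge ch^{1+\nu}\omega(h),\qquad
\int_{|\psi|>1}\omega(|\psi|/4)|\psi|^rdx\le C\mathcal D .
\end{equation}
It\^o's formula for $\omega(\lambda)$ and the stochastic Fubini theorem give
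\begin{equation}\label{dF}
d\mathcal F=\int_1^\infty\omega(\lambda)
\Big(k_\lambda-f_\lambda+\frac\gamma2|n_\lambda|^2\Big)d\lambda\,dt+dN .
\end{equation}
Here one first integrates over a bounded range of $\lambda$. The bounds
$\int_1^\infty|\Phi_\lambda'(s)|d\lambda\le|s|$ and
$\int_1^\infty\Phi_\lambda''(s)d\lambda\le C$, together with \eqref{en}, allow
the range to be enlarged by dominated convergence.

Write $\mathcal R$ for any term of the form $C_*(\fa+|n_1|^2)(1+\|\psi\|^2)$. By
\eqref{kl} and \eqref{U},
\begin{equation}\label{e1}
\int_1^\infty\omega k_\lambda\,d\lambda\le C\mathcal D+\mathcal R .
\end{equation}

\underline{\emph{Step 3}}: \emph{the dissipation.}
By \eqref{pi}, the set $S=\{|\Phi_s'(\psi)|>1/2\}$ has measure at most
$2\pi(s)$. Considering the ball of measure $2|S|$ about $x$, we find
$\int_{S^c}|x-y|^{-d-\alpha p}dy\ge c|S|^{-\nu}$. The integrand defining $f_s$ is
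nonnegative. Keep only the pairs with $|\psi(x)|\ge4s$ and $y\notin S$, for
which $|\psi(y)|<2s$. This gives
\[
f_s\ge c\,\pi(s)^{-\nu}\int_{|\psi|\ge4s}|\psi|^{p-1}dx .
\]
Let $\lambda\ge2$ be such that $\{|\psi|\ge4\lambda\}$ has positive measure. The
function $V=\omega^{-1/\nu}$ satisfies $V'=(\gamma/\nu)\pi V>0$ on
$[\lambda/2,\lambda]$. Jensen's inequality gives
\[
\int_{\lambda/2}^\lambda\omega\pi^{-\nu}ds
=\Big(\frac\gamma\nu\Big)^\nu\int_{\lambda/2}^\lambda(V')^{-\nu}ds
\ge c\gamma^\nu\lambda^{1+\nu}V(\lambda)^{-\nu}
=c\gamma^\nu\lambda^{1+\nu}\omega(\lambda).
\]
Therefore, for all $\lambda\ge2$,
\[
\int_{\lambda/2}^\lambda\omega f_s\,ds\ge c\gamma^\nu\lambda^{1+\nu}\omega(\lambda)
\int_{|\psi|\ge4\lambda}|\psi|^{p-1}dx .
\]
Integrate against $d\lambda/\lambda$ over $[2,\infty)$. By \eqref{U},
$U(h)\ge2U(8)$ for $h\ge C_*$. We obtain
\begin{equation}\label{e2}
\int_1^\infty\omega f_\lambda\,d\lambda
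\ge c\gamma^\nu\int|\psi|^{p-1}\big(U(|\psi|)-U(8)\big)_+dx
\ge c\gamma^\nu\mathcal D-\mathcal R .
\end{equation}

\underline{\emph{Step 4}}: \emph{the quadratic variation.}
Suppose first that $\gamma m(\lambda)\le1$. Since
$|s|\Phi_\lambda'(s)^2\le C\Phi_\lambda(s)$, the Cauchy--Schwarz inequality gives
\[
\gamma\omega|n_\lambda|^2\le C\int_{|\psi|>\lambda}\frac{|\sigma|^2}{|\psi|}dx .
\]
The integral over these $\lambda$ is at most
$C\int_{|\psi|>1}|\sigma|^2dx\le C\mathcal D+\mathcal R$.

The remaining $\lambda$, for which $\gamma m(\lambda)>1$, form a set of measure
at most $\gamma\|\psi\|^2$. Since $\Phi_1'-\Phi_\lambda'$ vanishes outside
$1<|s|<2\lambda$,
\[
|n_\lambda|\le|n_1|+C_*\sqrt\fa+CJ,\qquad
J=\int_{8\le|\psi|<2\lambda}|\psi|^{r/2}dx .
\]
The domain of $J$ is covered by the shells $\{4s\le|\psi|<8s\}$, where
$s=2^{-j}\lambda\ge1$ and $j\ge2$. Put
$\Xi=U(\lambda)/(\lambda^{1+\nu}\omega(\lambda))$, so that $\Xi\ge c$ by
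\eqref{U}. By \eqref{pi} and \eqref{U},
\[
\gamma s\,|\{|\psi|\ge4s\}|\le\gamma\big(m(s)-m(2s)\big)
\le\ln\frac{\omega(s)}{\omega(\lambda)}
\le\ln\big(C2^{j(1+\nu)}\Xi\big)\le Cj\,\Xi^{1/2}.
\]
As $r>2$, summing over $j$ gives $\gamma J\le C\lambda^{r/2-1}\Xi^{1/2}$. Since
$\gamma^{-1}<m(\lambda)$,
\[
\gamma\omega J^2\le C\gamma^{-1}\lambda^{p-3}U(\lambda)
\le C\lambda^{p-3}U(\lambda)\int_{|\psi|>\lambda}|\psi|\,dx .
\]
The integral of the right side over $\lambda\ge1$ is at most $C\mathcal D$,
because $U$ is increasing and $p>2$. Altogether,
\begin{equation}\label{e3}
\int_1^\infty\gamma\omega|n_\lambda|^2d\lambda\le C\mathcal D+\mathcal R .
\end{equation}

\underline{\emph{Step 5}}: \emph{conclusion.}
By \eqref{dF}--\eqref{e3},
$d\mathcal F\le((C-c\gamma^\nu)\mathcal D+\mathcal R)dt+dN$. Choose $\gamma$ with
$c\gamma^\nu\ge C$. Then
\[
(1+\mathcal F)\exp\Big(-C_*\int_0^t(\fa+|n_1|^2)ds\Big)
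\]
is a nonnegative local supermartingale, with initial value at most
$C_*(1+\|\psi_0\|^2)$. The maximal inequality and Step 1 complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
(i) Take $M=\infty$ and $u=0$. Then $\Gamma$ is deterministic and independent of
the flows. By Lemma~\ref{stab}, the map
$\mathcal T:\mu\mapsto(\mathcal L_{\psi(t)})_t$ on $C([0,T];\mathcal P_\kappa)$
satisfies
\[
\sd\big((\mathcal T\mu)_t,(\mathcal T\mu')_t\big)^2
\le C\int_0^t\fa\,\sd(\mu_s,\mu'_s)^2ds .
\]
So some power of $\mathcal T$ is a contraction. Its fixed point gives the unique
solution. By \eqref{en} and Gronwall's lemma,
\begin{equation}\label{en2}
\E\Big[\|\psi\|_*^2+\int_0^T\big(D(\psi)+\|\Sigma\|^2\big)dt\Big]
\le C(1+\|\psi_0\|^2).
\end{equation}
Taking $\sigma=0$ gives the deterministic solution $\psi^0$, whatever the value
of $r$. It satisfies \eqref{en2} with $\Sigma=0$, and by \eqref{mon} it depends
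Lipschitz continuously on $\psi_0$ in the norm $\|\cdot\|_*$.

(iii) Fix $M$. We first show that the laws of $\psi=\psi^{M,\mu}$, for all flows
$\mu$, are tight in $\mathcal Y=L^2(0,T;\HH)$. Let
$\rho_n(x)=(|x|/n-1)_+\wedge1$. Lemma~\ref{mass}, \eqref{en} and Gronwall's lemma
give $\sup_{\mu,t}\E\int\rho_n\Phi_0(\psi(t))dx\to0$. Since
$s^2\le C_\eta\Phi_0(s)+\eta|s|^p$, it follows that
$\sup_\mu\E\|\rho_n\psi\|_{\mathcal Y}^2\to0$. Multiplication by $1-\rho_n$ is
compact from $\V_1$ to $\HH$. Hence
\[
\lim_{j\to\infty}\sup_\mu\E\|(1-\Pi_j)\psi\|_{\mathcal Y}^2=0 .
\]
By \eqref{gro} and \eqref{en}, each $\langle\psi,e_j\rangle$ is the sum of a
process of bounded expected variation and a martingale with bounded second
moment. It is therefore bounded in $L^1(\Omega;H^{1/4}(0,T))$. Tightness follows.

The closed convex hull $\mathcal Z$ of these laws is compact. A law
$P\in\mathcal Z$ has marginals $\mu_t^P$ for almost every $t$. Suppose that
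$P_n\to P$. Skorokhod's representation and the bound $\sd\le\kappa$ give
$\int\fa\,\sd(\mu^{P_n},\mu^P)^2dt\to0$. By Lemma~\ref{stab}, the map sending $P$
to the law of $\psi^{M,\mu^P}$ is thus continuous on $\mathcal Z$. The
Schauder--Tychonoff theorem gives a fixed point, and the corresponding process
is a solution below level $M$.

(ii) Here $r<r_2$, so $\eps_M=1$ for all finite $M$. For $M'>M$, the processes
$\psi^{M',\mu}$ and $\psi^{M,\mu}$ agree until their norm reaches $M$. By
Lemma~\ref{nonexp} they therefore define a global solution $\psi^\mu$ of the
frozen equation without cut-off, and
$\sup_\mu\PP\{\psi^\mu\neq\psi^{M,\mu}\}\to0$ as $M\to\infty$. Tightness and
continuity in the flow pass to $\psi^\mu$, and the same fixed point argument
applies. \qed

\section{Weak convergence theory for uniform large deviations}
We use the following criterion of Salins \cite[Theorem 2.13]{S19}, combined with
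the equivalence, proved in the same paper, between the equicontinuous uniform
Laplace principle and the Freidlin--Wentzell uniform LDP.

\begin{theorem}\label{sal}
For $\psi_0\in\cB$ and small $\eps\ge0$, let
$\mathfrak M^\eps_{\psi_0}:C([0,T];\R^{\mathbb N})\to\X$ be measurable. Assume
the following for all $N,\delta>0$.
\begin{itemize}
\item[(C1)] As $\eps\to0$,
\[
\sup_{\psi_0\in\cB}\sup_{u\in\mathfrak A_N}\PP\Big\{\Big\|
\mathfrak M^\eps_{\psi_0}\Big(W+\eps^{-1/2}\int_0^\cdot u\Big)
-\mathfrak M^0_{\psi_0}\Big(\int_0^\cdot u\Big)\Big\|_\X>\delta\Big\}\to0 .
\]
\item[(C2)] Each set $\{\mathfrak M^0_{\psi_0}(\int_0^\cdot u):\mathcal C(u)\le N\}$
is compact.
\end{itemize}
Then $\mathfrak M^\eps_{\psi_0}(W)$ satisfies \eqref{lb} and \eqref{ub} for all
$s_0$ and $\delta$, with the good rate functions
$\varphi\mapsto\inf\{\mathcal C(u):\mathfrak M^0_{\psi_0}(\int_0^\cdot u)=\varphi\}$.
\end{theorem}

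No regularity in $\psi_0$ is required. This is why solutions may be selected
arbitrarily in (H2).

\section{Uniform large deviations for \eqref{eq}}
Fix a bounded set $\cB$, and assume (H1) or (H2). Let $\varphi^M_u$ solve
\eqref{fro} with $\eps=0$ and flow $\delta_{\psi^0}$. Let $\psi^{\eps,M}_u$ solve
\eqref{fro} with the flow $\mu^\eps_t=\mathcal L_{\psi^\eps(t)}$, and write
$\psi^{\eps,M}=\psi^{\eps,M}_0$. By uniqueness, for finite $M$ and small $\eps$,
\begin{equation}\label{agree}
\psi^\eps=\psi^{\eps,M}\quad\text{until their norm reaches }M .
\end{equation}
In the same way, $\varphi^M_u$ agrees with the solution of \eqref{skel} until
its norm reaches $M$.

\subsection{The explosion cost}
\begin{lemma}\label{cost}
We have $s_*>0$. In the cases of Theorem~\ref{T2}(iii), $s_*=\infty$.
\end{lemma}

\begin{proof}
The measures $\mu=\delta_{\psi^0(t)}$, $\psi_0\in\cB$, are bounded by
\eqref{en2}. Suppose that, for these measures and a nondecreasing $\Theta\ge1$,
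\begin{equation}\label{Th}
\|\Sigma(v,\mu)\|^2\le\Theta(y)\big(D(v)+\fa y\big),\qquad y=1+\|v\|^2 .
\end{equation}
Use \eqref{coe} and
$2\langle\Sigma u,v\rangle\le c_0\Theta^{-1}\|\Sigma\|^2+c_0^{-1}\Theta|u|^2y$.
Along \eqref{skel} we get $y'\le C\fa y+C|u|^2y\Theta(y)$. Hence
$z=y\exp(-C\int_0^t\fa)$ satisfies $z'\le C|u|^2z\Theta(C_1z)$. Integration gives
\[
s_*\ge c\int_{C_2}^\infty\frac{dy}{y\Theta(y)} .
\]
By \eqref{pt} and \eqref{GN}, \eqref{Th} always holds with $\Theta(y)=Cy^\nu$.
So $s_*>0$. If $r\le r_0$, it holds with constant $\Theta$, and so $s_*=\infty$.

Finally, let $r_0<r<r_2$, so that $r_2=\bar r$, and assume \eqref{osg}. Put
$h=y^{\nu/(\bar r-r)}$. By \eqref{GN},
\[
\int_{|v|>h}|v|^rdx\le h^{r-\bar r}\|v\|_{\bar r}^{\bar r}\le CD(v),\qquad
\int_{|v|\le h}|v|^{r_0}G(|v|)dx\le G(h)D(v).
\]
Thus \eqref{Th} holds with $\Theta(y)=CG(y^{\nu/(\bar r-r)})$, and the integral
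diverges.
\end{proof}

\subsection{Weak-to-strong continuity for the controlled equation}
\begin{lemma}\label{ws}
Let $M$ be admissible. If $\psi_{0,n}\to\psi_0$ in $\HH$ and $u_n\to u$ weakly in
$L^2(0,T;\ell^2)$, then $\varphi^M_{u_n}(\psi_{0,n})\to\varphi^M_u(\psi_0)$ in
$\X$.
\end{lemma}

\begin{proof}
Let $w_n$ be the difference, and put $Z=\B(\varphi^M_u(\psi_0),\delta_{\psi^0})$.
Apply \eqref{Fm} with the control $u_n$. By \eqref{en}, $\int\varrho\,dt$ is
bounded in $n$. Gronwall's lemma and the Lipschitz dependence of $\psi^0$ on
$\psi_0$ give
\[
\|w_n\|_*^2+\int_0^TD(w_n)dt\le C\|\psi_{0,n}-\psi_0\|^2
+C\sup_t\Big|\int_0^t\langle Z(u_n-u),w_n\rangle ds\Big| .
\]
Replacing $Z$ by $\Pi_JZ$ changes the last term by at most
$C(\int\|(1-\Pi_J)Z\|^2dt)^{1/2}$. This is small for large $J$, uniformly in $n$.
It remains to treat, for fixed $j$, the integrals
\[
\int_0^t\langle w_n,e_j\rangle\,df_n,\qquad
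f_n(t)=\int_0^t\langle Z^*e_j,u_n-u\rangle ds .
\]
The $f_n$ are equicontinuous and tend to zero pointwise, hence uniformly. The
functions $\langle w_n,e_j\rangle$ are bounded in supremum norm and in total
variation, by \eqref{gro} and \eqref{en}. Integration by parts shows that the
integrals tend to zero uniformly in $t$.
\end{proof}

\subsection{Uniform convergence of the stochastic controlled equation}
\begin{lemma}\label{law}
For small $\eps$, we have
$\sup_{\psi_0\in\cB}\sup_{t\le T}\sd(\mu^\eps_t,\delta_{\psi^0(t)})^2\le C\eps$.
\end{lemma}

\begin{proof}
Under (H2), fix $M\ge2+\sup_{\cB}\|\psi^0\|_*$. Let $w=\psi^{\eps,M}-\psi^0$, and
let $\tau$ be the first time that $\|w\|=1$. By \eqref{agree},
\[
\|\psi^\eps(t)-\psi^0(t)\|^2\wedge\kappa^2\le(1+\kappa^2)\|w(t\wedge\tau)\|^2 .
\]
Apply Lemma~\ref{stab} with $\psi'=\psi^0$ and $\eps'=0$. The function $\Gamma$
is deterministic and bounded uniformly on $\cB$, and \eqref{en} applies because
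$|\mu^\eps_t|\le\kappa$. We obtain
\[
\sd(\mu_t^\eps,\delta_{\psi^0(t)})^2\le C\eps
+C\int_0^t\fa\,\sd(\mu_s^\eps,\delta_{\psi^0(s)})^2ds .
\]
Under (H1) the same inequality follows with $M=\infty$, no stopping, and
\eqref{en2}. Gronwall's lemma completes the proof.
\end{proof}

\begin{lemma}\label{cut}
For every finite $M\ge1$, the family $\psi^{\eps,M}$ satisfies \eqref{lb} and
\eqref{ub} for all $s_0$ and $\delta$, with the good rate functions
$\cI^M_{\psi_0}(\varphi)=\inf\{\mathcal C(u):\varphi^M_u=\varphi\}$. Their level
sets are $I^{M,s}_{\psi_0}=\{\varphi^M_u:\mathcal C(u)\le s\}$.
\end{lemma}

\begin{proof}
The flow $\mu^\eps$ is deterministic. Lemma~\ref{exi}, applied on the canonical
Wiener space, gives measurable maps with
$\psi^{\eps,M}=\mathfrak M^\eps_{\psi_0}(W)$. By Girsanov's theorem and
uniqueness,
$\mathfrak M^\eps_{\psi_0}(W+\eps^{-1/2}\int_0^\cdot u)=\psi^{\eps,M}_u$. Set
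$\mathfrak M^0_{\psi_0}(\int_0^\cdot u)=\varphi^M_u$, and let
$\mathfrak M^0_{\psi_0}$ be zero on all other paths.

Lemma~\ref{ws} gives (C2) and the description of the level sets. For (C1), apply
Lemma~\ref{stab} to $\psi^{\eps,M}_u$ and $\varphi^M_u$. The deterministic case
of \eqref{en} gives $\Gamma(T)\le C(M,N,\cB)$ almost surely. By \eqref{en} and
Lemma~\ref{law}, the right side in Lemma~\ref{stab} is at most
$C(M,N,\cB)\eps$. So Theorem~\ref{sal} applies.
\end{proof}

\subsection{Freidlin--Wentzell uniform LDP: proof of Theorem \ref{T2}}
Part (iii) and the positivity of $s_*$ are contained in Lemma~\ref{cost}. We may
assume that $\delta\le1$ and that $M$ is large.

\emph{Step 1: bounded paths.} Apply Lemma~\ref{cut} with cut-off $M+2$. The
functions $\cI_{\psi_0}$ and $\cI^{M+2}_{\psi_0}$ agree on paths with
$\|\varphi\|_*\le M+2$. If $\|\varphi\|_*\le M$ and
$\|\psi^{\eps,M+2}-\varphi\|_\X<\delta$, then $\psi^\eps=\psi^{\eps,M+2}$ by
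\eqref{agree}. This proves the restricted form of \eqref{lb}.

If $\|\psi^\eps\|_*\le M$, then again $\psi^\eps=\psi^{\eps,M+2}$. Any element of
$I^{M+2,s}_{\psi_0}$ within $\delta$ of this path has norm at most $M+1$, and so
lies in $I^s_{\psi_0}$. This proves the restricted form of \eqref{ub}.

\emph{Step 2: escape probabilities.} Let
\[
P_\eps=\sup_{\psi_0\in\cB}\PP\{\|\psi^\eps\|_*\ge M+1\}
=\sup_{\psi_0\in\cB}\PP\{\|\psi^{\eps,M+2}\|_*\ge M+1\}.
\]
If $s<s(M)$, every path in $I^{M+2,s}_{\psi_0}$ has norm less than $M$. The event
above then implies $\dist_\X(\psi^{\eps,M+2},I^{M+2,s}_{\psi_0})\ge1$. If
$s>s(M+2)$, then some $I^{M+2,s}_{\psi_0}$ contains a path of norm at least
$M+2$. The event occurs whenever $\psi^{\eps,M+2}$ is within distance one of that
path. By Lemma~\ref{cut},
\begin{equation}\label{esc2}
-s(M+2)\le\liminf_{\eps\to0}\eps\ln P_\eps\le\limsup_{\eps\to0}\eps\ln P_\eps
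\le-s(M).
\end{equation}
Letting $M\to\infty$ gives \eqref{escape} and completes the proof of (ii).

\emph{Step 3: levels below the explosion cost.} For $s_0<s_*$, choose $M$ with
$s(M)>s_0$. Controls of cost less than $s(M)$ produce paths of norm less than
$M$. Hence $I^s_{\psi_0}=I^{M,s}_{\psi_0}$ for $s\le s_0$. These sets are
compact, and \eqref{lb} follows from Step 1. For \eqref{ub}, split the event
according to whether $\|\psi^\eps\|_*\le M+1$, and use Step 1 and \eqref{esc2}.
\qed

\subsection{Dembo--Zeitouni uniform LDP: proof of Theorem \ref{T3}}
Let $0\le s<\min\{s_*,\inf_\cB\inf_F\cI_{\psi_0}\}$. By Step 3 above and
Lemma~\ref{ws}, the set $\bigcup_{\psi_0\in\cB}I^s_{\psi_0}$ is compact. It is
disjoint from $F$, hence at positive distance from it. The upper bound follows
from \eqref{ub}.

For the lower bound, let $s>\sup_\cB\inf_O\cI_{\psi_0}$. Take $\eps_n\to0$ and
$\psi_{0,n}\to\psi_0$ in $\cB$ along which the lower limit is attained. Choose
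$\varphi\in O$ that solves \eqref{skel} from $\psi_0$ with $\mathcal C(u)<s$, and
let $M=\|\varphi\|_*+1$. By Lemma~\ref{ws},
$\varphi_n=\varphi^M_u(\psi_{0,n})\to\varphi$. For large $n$ we therefore have
$\|\varphi_n\|_*<M$ and $\cI_{\psi_{0,n}}(\varphi_n)<s$, and $O$ contains a ball
of fixed radius about $\varphi_n$. Theorem~\ref{T2}(ii) shows that the lower
limit is at least $-s$. \qed

\section{Sharpness of the exponents}
We now consider the model equation, and write $f(s)=|s|^{p-2}s+|s|^{q-2}s$.

\subsection{A comparison lemma}
Let $v\in C_c^2$ satisfy $|\nabla^jv|\le h\ell^{-j}$ for $j=0,1,2$. Pair the
points $x+z$ and $x-z$ in the integral defining $\LL v$. The paired integrand is
at most $Ch^{p-1}(1\wedge|z|/\ell)^p|z|^{-d-\alpha p}$. Hence $\LL v$ is
continuous, and
\begin{equation}\label{Lv}
|\LL v|\le Ch^{p-1}\ell^{-\alpha p}.
\end{equation}
It also lies in $\HH$, since it decays like $|x|^{-d-\alpha p}$.

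\begin{lemma}\label{cmp}
Suppose that $\sigma$ vanishes for $s\le0$ and is locally Lipschitz in $s$,
uniformly in $(t,x)$. Let $\psi$ and $v$ be processes with the regularity of
$\X$ on a time interval, with $v$ bounded, and let
\begin{align*}
d\psi+(\LL\psi+f(\psi))dt&=\Sigma(\psi)(u\,dt+\sqrt\eps\,dW),\\
dv+(\LL v+f(v))dt&=\Sigma(v)(u\,dt+\sqrt\eps\,dW)+e\,dt .
\end{align*}
Here $u\in L^2$ is deterministic, $e\in L^1\HH$, and $e\le0$ on $\{v>0\}$. If
$\psi\ge\max\{v,0\}$ initially, then this inequality persists.
\end{lemma}

\begin{proof}
Apply \eqref{ito} to $v-\psi$ with $\Phi(s)=s_+^3/(1+s_+)$. This function is
convex and satisfies $s\Phi'+s^2\Phi''\le C\Phi$. By monotonicity, $\LL$ and $f$
make nonpositive contributions. On $\{v>\psi\}$ both functions are bounded
above, so $|\sigma(v)-\sigma(\psi)|\le C(v-\psi)$ there. Take first $v=e=0$.
Gronwall's lemma gives $\psi\ge0$. For general $v$ it follows that $e\le0$ on
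$\{v>\psi\}$, and the same argument gives $\int\Phi(v-\psi)dx=0$.
\end{proof}

\subsection{Failure of uniformity beyond $r_2$: proof of Theorem \ref{T4}(i)}
Fix $0\le\phi\in C_c^\infty$ with $\|\phi\|=R$. Choose $c_1>0$ such that
$S=\{\phi\ge2c_1\}$ has positive measure, and let
$\delta^2=\min\{1,c_1^2|S|/8\}$. For large $y$ take
\[
\psi_0=\phi_y:=y\phi(y^{2/d}\cdot),\qquad t_y=\eta y^{2-r_2},
\]
with $\eta\le1$ to be chosen. Then $\|\phi_y\|=R$ and
$D(\phi_y)\le Cy^{r_2-2}$. If $\int_0^TD(v)dt\le C$, H\"older's inequality gives
\begin{equation}\label{dr}
\int_0^{t_y}|\langle\LL v+f(v),\phi_y\rangle|dt\le C\eta^{1/r_0}.
\end{equation}
The energy identity gives $\|\psi^0\|_*\le R$ and $\int D(\psi^0)dt\le C$. So,
for $t\le t_y$,
\[
\|\psi^0(t)-\phi_y\|^2\le2\langle\phi_y-\psi^0(t),\phi_y\rangle\le C\eta^{1/r_0}.
\]
Fix $\eta$, independent of $y$, so that the right side is at most $\delta^2$.

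On the event $\mathcal G=\{\|\psi^\eps-\psi^0\|_\X<\delta\}$, the equation holds
on all of $[0,T]$, and $\|\psi^\eps(t)-\phi_y\|\le2\delta$ for $t\le t_y$. The
set $y^{-2/d}S$ has measure $|S|y^{-2}$. By Chebyshev's inequality,
$\psi^\eps(t)\ge c_1y$ on at least half of it. Since $g\ge0$ is nondecreasing,
\[
\langle g(\psi^\eps(t)),\phi_y\rangle\ge c_1|S|\,g(c_1y)/y .
\]
Consider the local martingale
$N(t)=\sqrt\eps\int_0^{t\wedge\tau}\langle g(\psi^\eps),\phi_y\rangle dW_1$. On
$\mathcal G$ we have $\langle N\rangle_{t_y}\ge c\eps\,g(c_1y)^2y^{-r_2}$. On the
other hand, the equation and \eqref{dr} give $\sup_{t\le t_y}|N(t)|\le C$ on
$\mathcal G$. Stopping $N$ when $|N|=C+1$, we obtain
\[
\PP(\mathcal G)\le\frac{Cy^{r_2}}{\eps\,g(c_1y)^2}.
\]
The right side tends to zero along a sequence $y\to\infty$. \qed

\subsection{Finite explosion cost: proof of Theorem \ref{T4}(ii)}
The hypotheses force $r_0<r_2$. Hence $\gamma=(r_0-p)/(\alpha p)$ lies in
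$[0,2/d)$. Fix a nonzero $\phi\in C_c^\infty$ with $0\le\phi\le1$. At each zero
of $\phi$ we have $\LL\phi<0$. By continuity and compactness, there is $c_1>0$
such that
\[
\LL\phi+2\phi\le-c_1\qquad\text{on }\operatorname{supp}\phi\cap\{\phi\le c_1\}.
\]
Choose $c_2>0$ with $c_2|\phi+\gamma x\cdot\nabla\phi|\le c_1$. Let
$y'=c_2y^{r_0-1}$, with $y(0)\ge1$ so large that $y$ blows up at a time
$t_*\le T$. Put $v(t,x)=y\phi(\xi)$, where $\xi=y^\gamma x$. On $\{v>0\}$,
scaling gives
\[
\partial_tv+\LL v+f(v)\le y^{r_0-1}\big(c_1+\LL\phi+2\phi\big)(\xi)
\le C_1y^{r_0-1}1_{\{\phi(\xi)>c_1\}}\le u\,g(v),
\]
where $u=C_1y^{r_0-1}/g(c_1y)$ on $[0,t_*)$ and $u=0$ afterwards. This control
has finite cost, since
\[
\mathcal C(u)=C\int_{y(0)}^\infty\frac{y^{r_0-1}}{g(c_1y)^2}dy<\infty .
\]
By Lemma~\ref{cmp}, the controlled solution starting from $\psi_0=v(0)$ lies
above $v$ for as long as it exists before $t_*$. Since
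$\|v\|^2=y^{2-\gamma d}\|\phi\|^2\to\infty$, it reaches every norm. So
$s_*\le\mathcal C(u)$.

An LDP with a good rate function would make the left side of \eqref{escape}
equal to $-\infty$, because compact sets are bounded. Hence no such LDP holds.
\qed

\subsection{An explosive cascade: proof of Theorem \ref{T4}(iii)}
\underline{\emph{Step 1}}: \emph{scales.}
Choose $0<\gamma<\min\{(r-p)/(\alpha p),\,2/d\}$. If $r>r_1$, choose it so that
also $\gamma d>1$. Let $J$ be an integer so large that $K=(4J)^{1/\gamma}$
satisfies $K>4^{d+1}$ and, if $r>r_1$, also $K^{\gamma d-1}>4^{d+1}$.

The unit cube $Q_0$ forms generation zero. The \emph{core} of a cube is the
concentric cube with one quarter of its side. The children of a cube are the
$J^d$ equal cubes that partition its core. Cubes of generation $n$ thus have side
$\ell_n=K^{-\gamma n}$. With $h_0\ge1$ to be chosen, put
\[
h_n=h_0K^n,\qquad t_0=0,\qquad t_{n+1}-t_n=(n+1)h_n^{2-r},\qquad
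z(t)=\frac{t-t_n}{2(t_{n+1}-t_n)}\ \text{ on }[t_n,t_{n+1}].
\]
For large $h_0$ we have $t_\infty=\lim t_n\le T$.

\underline{\emph{Step 2}}: \emph{the noise.}
Take $\phi_1,\phi_2,\chi\in C_c^\infty$ with values in $[0,1]$. We require that
$\phi_1$ be supported in the interior of $Q_0$, that $\phi_1=1$ on
$\operatorname{supp}\phi_2$, that $\phi_2=1$ on the core of $Q_0$, and that
$\chi=1$ on $Q_0$. Let $\phi_{i,Q}$ be the rescaled copy of $\phi_i$ on $Q$, and
let $F(\zeta)=\min\{\zeta,3K-\zeta\}_+$.

Index the Brownian motions by the cubes. For $Q$ of generation $n$, set
\[
\sigma_Q(t,x,s)=1_{[t_n,t_{n+1})}(t)\,h_n^{r/2}\phi_{2,Q}(x)\,
F\Big(\frac{s/h_n-1+z(t)}{\phi_{2,Q}(x)}\Big),
\]
with $\sigma_Q=0$ where $\phi_{2,Q}=0$. These functions are supported on disjoint
sets of $(t,x)$. Each vanishes for $s\le h_n/2$ and has Lipschitz constant
$h_n^{r/2-1}$ in $s$. So {\bf B}$(r)$ holds. On each $[0,t_n]$ the noise is
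globally Lipschitz. By Theorem~\ref{T1}(i), the solution with $\psi_0=2h_0\chi$
exists and is unique on $[0,t_\infty)$.

\underline{\emph{Step 3}}: \emph{a subsolution.}
For $Q$ of generation $n$, let
\[
dZ_Q=\sqrt\eps\,h_n^{r/2-1}F(Z_Q)dW_Q\quad\text{on }[t_n,t_{n+1}],\qquad Z_Q(t_n)=1 .
\]
This process stays in $[0,3K]$. Declare $Q_0$ alive. Declare the children of $Q$
alive if $Q$ is alive and $Z_Q(t_{n+1})\ge2K$. We claim that $\psi(t_n)\ge0$, and
that $\psi(t_n)\ge2h_n$ on every living cube of generation $n$.

This is true for $n=0$. Assume it for $n$, and on $[t_n,t_{n+1}]$ define
\[
v=h_n\Big(\sum_Q\big(\phi_{1,Q}+Z_Q\phi_{2,Q}\big)-z\chi\Big),
\]
where the sum is over the living cubes of generation $n$. Then
$v(t_n)\le\psi(t_n)$. We have $\sigma_Q(v)=h_n^{r/2}\phi_{2,Q}F(Z_Q)$ for living
$Q$. For the other cubes $\sigma_Q(v)=0$, because $v\le0$ on them. So the
martingale part of $v$ is exactly $\sqrt\eps\,\Sigma(v)dW$.

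The set $\{v>0\}$ lies in $Q_0$. On it, by \eqref{Lv}, the residual
$e=-h_nz'\chi+\LL v+f(v)$ satisfies
\[
e\le h_n^{r-1}\Big(-\frac1{2(n+1)}
+C_K\big(h_0^{p-r}K^{-(r-p-\gamma\alpha p)n}+h_0^{q-r}K^{-(r-q)n}\big)\Big).
\]
If $h_0$ is large, the right side is negative for all $n$. This choice does not
depend on $\eps$. Lemma~\ref{cmp} gives $\psi\ge\max\{v,0\}$. On the core of a
cube whose children are alive, $v(t_{n+1})\ge h_n(\frac12+2K)\ge2h_{n+1}$. This
proves the claim.

\underline{\emph{Step 4}}: \emph{branching.}
The numbers $N_n$ of living cubes form a branching process. Independently of the
others, a living cube of generation $n$ has $J^d$ living children with
probability
\[
\pi_n=\PP\{Z(\eps(n+1))\ge2K\},\qquad dZ=F(Z)dW_1,\quad Z(0)=1,
\]
and none otherwise. Since $Z$ is nondegenerate in $(0,3K)$, every $\pi_n$ is
positive. The bounded martingale $Z$ converges to $0$ or $3K$, and so
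$\pi_n\to1/(3K)$. From some generation on, the mean number of children is
therefore at least $J^d/(4K)=4^{-d-1}K^{\gamma d-1}$. By Step 3,
\[
\|\psi(t_n)\|^2\ge N_nh_n^2\ell_n^d=h_0^2N_nK^{(2-\gamma d)n}.
\]
Hence $\E\|\psi(t_n)\|^2\ge c_\eps(4^{-d-1}K)^n\to\infty$.

If $r>r_1$, the process eventually dominates a supercritical Galton--Watson
process, and so it survives with positive probability. On survival
$\|\psi(t_n)\|\to\infty$, because $\gamma d<2$. \qed

\subsection{Proof of Corollary \ref{cor}}
In the first two listed cases $g$ satisfies {\bf B}$(r_0)$. In the third it
satisfies {\bf B}$(r')$ for some $r'<r_2$, and \eqref{osg} holds with
$G(s)=\ln(e+s)$. So Theorem~\ref{T2}(iii) applies, with any finite $\kappa$. In
every other case, either $g(s)^2s^{-r_2}$ is unbounded at infinity, or $g$
satisfies {\bf B}$(r_2)$ and $\int_1^\infty s^{r_0-1}g(s)^{-2}ds<\infty$. Then
part (i) or part (ii) of Theorem~\ref{T4} applies. \qed

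\end{document}
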